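# Nearly sharp bounds for the Blackwell threshold of stochastic games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the Blackwell threshold $\alpha_{\rm Bw}$ of perfect-information stochastic games with $n$ states, integer rewards bounded by $W$, and transition denominator $M$. For deterministic games with $\log W=o(n)$, we lower the order of the known upper bound on $\log\frac1{1-\alpha_{\rm Bw}}$. When also $W\ge n$, we match the new bound from below up to a factor $O(\sqrt{\log\log n})$, and we determine with the same accuracy the sensitivity order that guarantees Blackwell optimality. For all games we prove $\frac1{1-\alpha_{\rm Bw}}\le14n^3W(M+\frac12)^{n-1}$. The main tools are new upper and lower bounds on the order of vanishing at $1$ of an integer polynomial.

## 1. Introduction

### 1.1 Setting

We consider two-player zero-sum perfect-information stochastic games with $n$ states, integer rewards of absolute value at most $W$, and transition probabilities with common denominator $M$. The game is *deterministic* if $M=1$. Policies are stationary and deterministic. A pair of policies $\pi$ has a transition matrix $\Pi$, a reward vector $r$, and a discounted value $v^\pi(\alpha)=(I-\alpha\Pi)^{-1}r$. The pair is:

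- *$\alpha$-optimal* if it is a saddle point of the discounted game from every state;
- *Blackwell optimal* if it is $\alpha$-optimal for all $\alpha$ close to $1$;
- *$d$-sensitive optimal* if the gain $g(\alpha)$ from any unilateral deviation, from any state, satisfies $\limsup_{\alpha\to1^-}(1-\alpha)^{-d}g(\alpha)\le0$.

The *Blackwell threshold* $\alpha_{\rm Bw}$ is the least number in $[0,1)$ above which every $\alpha$-optimal pair is Blackwell optimal. The $d$-sensitive threshold $\alpha_d$ is defined likewise. Since $\alpha_d\le\alpha_{\rm Bw}$, our upper bounds also apply to every $\alpha_d$.

We study three extremal quantities.

- $T(n,W,M)$ is the supremum of $1/(1-\alpha_{\rm Bw})$ over all games with these parameters.
- $\bar d(n,W)$ is the least $d$ such that $d$-sensitive optimality implies Blackwell optimality in all deterministic games with these parameters.
- $\mu(N,H)$ is the largest multiplicity of $1$ as a root of a polynomial in $\mathcal P(N,H)$. Here $\mathcal P(N,H)$ is the set of nonzero integer polynomials of degree at most $N$ and height (largest absolute coefficient) at most $H$.

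The symbols $\ll,\gg,\asymp$ hide absolute constants. For $n\ge3$ put
$$w=\log(nW),\qquad L=\log(n/w).$$

### 1.2 Previous results

**Deterministic games.** Gaubert, Grand-Clément and Katz [1] proved $T(n,W,1)\le24W\binom{2n}{n}$. When $n/w$ is large, they also proved
$$\log T(n,W,1)\ll\min\Big\{\sqrt{nw\log n},\ \sqrt{n\log 2W}\,\log\frac n{\log 2W}\Big\},\qquad \bar d(n,W)\ll\sqrt{n\log 2W}.$$
These bounds rest on work of Mignotte–Waldschmidt [5], Dubickas [6] and Borwein–Erdélyi–Kós [7]; see also [3, 4]. Both terms in the minimum are $\gg\sqrt{nwL}$.

Asadi et al. [3] gave instances with $\log\frac1{1-\alpha_{\rm Bw}}\gg n^{1/5}\sqrt{\log n}$. Allamigeon, Gaubert, Grand-Clément and Katz [2] recently improved this lower bound and state that a gap remains. Their bound on $\bar d$ also has order $\sqrt{n\log 2W}$.

**General games.** The main theorem of [1] gives $T\le n^{O(1)}W(3M)^{2n-1}$. In [2] the problem is reduced to integer polynomials in the interest rate, of degree at most $n-1$ and height at most $2WM^{n-1}\binom{n+1}{\lfloor (n+1)/2\rfloor}$. This degree and height are shown there to be essentially optimal. Cauchy's bound then gives $T\ll W(2M)^{n-1}/\sqrt n$.

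**Polynomials.** When $N/\log 2H$ is large, the classical bounds are
$$\sqrt{\frac{N\log 2H}{\log(N/\log 2H)}}\ \ll\ \mu(N,H)\ \ll\ \sqrt{N\log 2H}.\tag{1}$$
The lower bound is the pigeonhole bound going back to Bloch and Pólya; see [9, 10] for refinements. The upper bound is [7, Theorem 2.1]. I know of no earlier improvement to either order of magnitude.

### 1.3 New results

Below, $C_0$ is a sufficiently large absolute constant.

**Theorem 1.** If $n\ge3$ and $n\ge C_0w$, then:

(a) $\displaystyle \log T(n,W,1)\ll\sqrt{\frac{nwL}{\log L}}$;

(b) $\displaystyle \log T(n,W,1)\gg\max\Big\{\frac{\log(W+1)}{w}\cdot\frac{\sqrt{nwL}}{\log L},\ \sqrt{n\log(W+1)}\Big\}$;

(c) $\displaystyle \sqrt{\frac{n\log(W+1)\log L}{L}}\ \ll\ \bar d(n,W)\ \ll\ \sqrt{\frac{nw}{L}}\,\log L$.

Part (a) improves the previous upper bounds by an unbounded factor whenever $\log W=o(n)$, including $W=1$. For $W\ge n$, the upper and lower bounds on both $\log T$ and $\bar d$ differ by a factor $O(\sqrt{\log L})$. For example,
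$$\frac{\sqrt n\log n}{\log\log n}\ll\log T(n,n,1)\ll\frac{\sqrt n\log n}{\sqrt{\log\log n}},\qquad \sqrt{n\log\log n}\ll\bar d(n,n)\ll\sqrt n\log\log n.$$
The previous upper bounds here were $\sqrt n\log n$ and $\sqrt{n\log n}$.

**Theorem 2.** (a) For all $n\ge2$ and $W,M\ge1$,
$$(2W-1)M^{n-1}\le T(n,W,M)\le14\,n^3\,W\,(M+\tfrac12)^{n-1}.$$

(b) Let $\theta=(1+\sqrt{17})/4=1.2807\ldots$ and $n\ge3$. Then $T(n,W,1)\ll nW\theta^n$ for all $W$, and $T(n,W,1)\gg W\theta^n/\sqrt n$ for $W\ge4^n$.

Thus the exponential base $2M$ drops to $M+\frac12$. For deterministic games, $\theta$ is the best possible base in a bound linear in $W$.

**Theorem 3.** If $n\ge3$ and $n\ge C_0w$, then
$$\sqrt{\frac{n\log(W+1)\log L}{L}}\ \ll\ \mu(n,W)\ \ll\ \sqrt{\frac{nw}{L}}\,\log L.$$

For $W\ge n$ and $L\to\infty$, this improves both sides of (1). For $W=1$, it gives polynomials with coefficients in $\{-1,0,1\}$ that vanish at $1$ to order $\gg\sqrt{n\log\log n/\log n}$.

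**Scope.** The lower bound in Theorem 2(a) is included for comparison, since [2] already has instances that are tight in the order of $M$. My comparison with [2] uses its introduction and Section 3; I have not checked the exact bounds in its later sections. I claim no priority for the term $\sqrt{n\log(W+1)}$ in Theorem 1(b).

**Method.** A high-order zero at $1$ is known to force zeros at other roots of unity; see for instance [11]. We treat all cyclotomic multiplicities together. Their interaction is the Dirichlet form of a reversible random walk on $\{1,\dots,Q\}$. The downward steps of this walk are those of the "von Mangoldt chain" from recent work on Erdős's primitive set problems. Both halves of Theorem 3 come from estimating the capacity of the vertex $1$, which has order $\log Q/\log\log Q$.

For a polynomial $F$, we write $H(F)$ for its height, $\|F\|_1,\|F\|_2$ for its coefficient norms, $\operatorname{ord}F$ for its multiplicity at $1$, and $F^{[k]}=F^{(k)}/k!$.

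## 2. Games and polynomials

As in [2], following Veinott, we use one-step deviations. Fix a pair $\pi$, a state $s$, and an action at $s$ with reward $r'$ and transition row $p'$. Its *advantage* is
$$A(\alpha)=r'+\alpha p'v^\pi(\alpha)-v^\pi_s(\alpha)=r'-r_s+\alpha(p'-\Pi_s)v^\pi(\alpha).$$
Write $A=\sum_{t\ge0}a_t\alpha^t$. Each $a_t$ is a difference of two expected rewards at time $t$, so
$$|a_t|\le2W,\qquad M^ta_t\in\mathbb Z.\tag{2}$$
By Shapley's equation, $\pi$ is $\alpha$-optimal if and only if all its advantages are $\le0$ at the states of Max and $\ge0$ at the states of Min.

**Lemma 4.**

(i) $\alpha_{\rm Bw}$ is at most the largest zero in $(0,1)$ of an advantage $A\not\equiv0$. It is $0$ if there is no such zero.

(ii) If $M=1$, multiplying an advantage $A\not\equiv0$ by one or two suitable factors $1-\alpha^q$ gives a polynomial $\Delta\in\mathcal P(n,8W)$.

(iii) $\bar d(n,W)\le\mu(n,8W)$.

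*Proof.* (i) Beyond the largest zero, every advantage has constant sign.

(ii) We have $A=r'-r_s+\alpha(v^\pi_{i_1}-v^\pi_{i_2})$ for two states $i_1,i_2$. Suppose the trajectory from $i_j$ enters a cycle of length $q_j$ after $t_j$ steps. Then $(1-\alpha^{q_j})v^\pi_{i_j}$ is a polynomial of degree less than $t_j+q_j\le n$.

If the two cycles coincide, take $\Delta=(1-\alpha^{q_1})A$. Otherwise the trajectories are disjoint, so $t_1+q_1+t_2+q_2\le n$, and we take $\Delta=(1-\alpha^{q_1})(1-\alpha^{q_2})A$. In both cases $\deg\Delta\le n$, and (2) bounds the height.

(iii) If $\pi$ is not Blackwell optimal, some advantage $A$ has the wrong sign for all $\alpha$ near $1$. Switch to the corresponding action at $s$, and let $\Pi'$ be the new transition matrix. The value at $s$ changes by $[(I-\alpha\Pi')^{-1}]_{ss}A(\alpha)$, and this diagonal entry is at least $1$. So the deviating player gains at least $|A(\alpha)|\ge|\Delta(\alpha)|$. Hence $\pi$ is not $d$-sensitive optimal for any $d\ge\operatorname{ord}\Delta$. ∎

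**Lemma 5.** Let $P\in\mathcal P(n-2,W)$ or $P\in\mathcal P(\lfloor n/2\rfloor-1,2W)$. Then $\bar d(n,W)\ge\operatorname{ord}P$, and $T(n,W,1)\ge1/(1-\beta)$ for every root $\beta\in(0,1)$ of $P$.

*Proof.* At an initial state, Max chooses between two internally disjoint paths to an absorbing state with reward $0$. In the first case, one path carries the coefficients of $P$ as rewards, and the other is a single edge with reward $0$. In the second case, write $P=P_1-P_2$ with integer polynomials of height at most $W$, and let the paths carry their coefficients. This uses at most $n$ states; pad with isolated states if necessary.

The values of the two policies at the initial state differ by $P(\alpha)$. Both policies are $\beta$-optimal and $(\operatorname{ord}P-1)$-sensitive optimal, but only one is Blackwell optimal. ∎

## 3. The cyclotomic Dirichlet form

Let $\varphi$ be Euler's function, $\Lambda$ the von Mangoldt function, and $\Phi_q$ the $q$-th cyclotomic polynomial. Fix an integer $Q\ge3$. Sums over $q$ run over $1\le q\le Q$, and $p$ denotes a prime. Let $\operatorname{lp}(q)$ be the least prime factor of $q$, with the convention $\operatorname{lp}(1)=Q$. Put
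$$s(q)=\sum_{p\mid q}\frac{\log p}{p-1}.$$

For real functions $f,g$ on $\{1,\dots,Q\}$ define
$$(\mathcal Lg)_q=\sum_{d\mid q}\Lambda(d)(g_{q/d}-g_q)+\sum_{d\le Q/q}\Lambda(d)\frac{\varphi(q)}{\varphi(qd)}(g_{qd}-g_q),$$
$$\mathcal E(f,g)=\sum_{ad\le Q}\frac{\Lambda(d)}{\varphi(ad)}(f_{ad}-f_a)(g_{ad}-g_a).$$
Grouping the two terms belonging to each edge $(a,ad)$ gives
$$\sum_q\frac{f_q(\mathcal Lg)_q}{\varphi(q)}=-\mathcal E(f,g).\tag{3}$$

**Lemma 6.** Let $\Psi=\prod_{q\le Q}\Phi_q^{m_q}$ with integers $m_q\ge0$. Put
$$y_q=\varphi(q)m_q,\qquad X_q=\sum_{\Phi_q(\zeta)=0}\log|\Psi^{[m_q]}(\zeta)|.$$
Then, for $q\le Q$,
$$X_q\ge(\mathcal Ly)_q+y_q\big(\log(qQ)-s(q)-1\big).$$

*Proof.* We use two classical formulas. First, $\log|\operatorname{disc}\Phi_q|=\varphi(q)(\log q-s(q))$. Second, for $a<b$, the quantity $\log|\operatorname{Res}(\Phi_a,\Phi_b)|$ equals $\varphi(a)\Lambda(b/a)$ if $a\mid b$, and $0$ otherwise [12].

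Write $m_\xi$ for the multiplicity of $\xi$ in $\Psi$. Then $\Psi^{[m_q]}(\zeta)=\prod_{\xi\ne\zeta}(\zeta-\xi)^{m_\xi}$, so
$$X_q=y_q(\log q-s(q))+\sum_{d\mid q}\Lambda(d)y_{q/d}+\sum_{d\le Q/q}\Lambda(d)\frac{\varphi(q)}{\varphi(qd)}y_{qd}.$$
It remains to show that the coefficients in the last two sums total at least $\log Q-1$.

Those in the first sum total $\log q$. For the second, put $k=\lfloor Q/q\rfloor$ and use $\varphi(qd)\le d\varphi(q)$. Its coefficients total at least
$$\sum_{d\le k}\frac{\Lambda(d)}d\ge\frac{\log k!}{k}\ge\log(k+1)-1\ge\log\frac Qq-1.\qquad∎$$

We need the following estimates, for primes $p\le Q$:
$$\sum_q\frac{e^{s(q)}}{\varphi(q)}\ll\log Q,\qquad \sum_{\substack{q>1\\ \operatorname{lp}(q)=p}}\frac1{\varphi(q)}\ll\frac{\log Q}{p\log p},\qquad \sum_{\substack{b\ge1\text{ with no}\\ \text{prime factor}>p}}\frac1{\varphi(b)}\ll\log p.\tag{4}$$
To prove them, bound each sum by an Euler product and apply Mertens' theorem. The local factors are controlled by $\sum_{k\ge1}1/\varphi(p^k)=p/(p-1)^2$ and $p^{1/(p-1)}=1+O(\log p/p)$. Summing the middle estimate over $p$, with weight $\log p$, gives
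$$\sum_q\frac{\log\operatorname{lp}(q)}{\varphi(q)}\ll\log Q\,\log\log Q.\tag{5}$$

## 4. The upper bound on multiplicity

**Proposition 7.** Let $F\in\mathbb Z[x]$ be nonzero, of degree at most $N$. Put $h=\log\|F\|_1$ and $m=\operatorname{ord}F$. For every integer $Q\ge3$,
$$m\ll\Big(\frac{Qh}{\log Q}+\frac NQ\Big)\log\log Q.$$

*Proof.* **Step 1: a linear inequality.** Let $m_q$ be the multiplicity of $\Phi_q$ in $F$, and use the notation of Lemma 6. Then $y_1=m$ and $F=\Psi G$, where $G\in\mathbb Z[x]$ is coprime to every $\Phi_q$ with $q\le Q$.

At a root $\zeta$ of $\Phi_q$ we have
$$F^{[m_q]}(\zeta)=\Psi^{[m_q]}(\zeta)G(\zeta),\qquad |F^{[m_q]}(\zeta)|\le e^h\binom N{m_q}.$$
The product of the $G(\zeta)$ is a nonzero integer. Using $\binom Nk\le(eN/k)^k$ and $m_q\ge y_q/q$, we get
$$X_q\le\varphi(q)h+y_q\log(eNq/y_q),$$
where the last term is $0$ if $y_q=0$.

Put $Z_q=e^{2+s(q)}N/Q$. Lemma 6 gives $(\mathcal Ly)_q\le\varphi(q)h+y_q\log(Z_q/y_q)$. Since $y\log(Z/y)\le Z-y$,
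$$(\mathcal Ly)_q+y_q\le b_q:=\varphi(q)h+Z_q.\tag{6}$$
By (4),
$$S:=\sum_q\frac{b_q}{\varphi(q)}\ll Qh+\frac NQ\log Q.$$

**Step 2: two test functions.** Sum (6) with weights $1/\varphi(q)$ and use (3) with $f=1$. This gives $\sum_qy_q/\varphi(q)\le S$.

Next let $g_q=\max(m-y_q,0)$, so that $g_1=0$ and $0\le g\le m$. The map $y\mapsto\max(m-y,0)$ is nonincreasing and $1$-Lipschitz. Hence, by (3) and (6),
$$\mathcal E(g,g)\le-\mathcal E(g,y)=\sum_q\frac{g_q(\mathcal Ly)_q}{\varphi(q)}\le mS.$$

**Step 3: paths to $1$.** For $a>1$ put $a'=a/\operatorname{lp}(a)$. Join each $q$ to $1$ by iterating $a\mapsto a'$. Then $g_q$ is at most the sum of $|g_a-g_{a'}|$ along this path.

The path from $q$ passes through $a>1$ only if $q=ab$, where $b$ has no prime factor above $\operatorname{lp}(a)$. Use $\varphi(ab)\ge\varphi(a)\varphi(b)$ and (4), then Cauchy–Schwarz and (5):
$$\sum_q\frac{g_q}{\varphi(q)}\ll\sum_{1<a\le Q}\frac{\log\operatorname{lp}(a)}{\varphi(a)}|g_a-g_{a'}|\ll\sqrt{\mathcal E(g,g)\log Q\log\log Q}.$$

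Finally, $m\le y_q+g_q$ and $\sum_q1/\varphi(q)\ge\log Q$. Therefore
$$m\log Q\ll S+\sqrt{mS\log Q\log\log Q}.$$
This implies $m\log Q\ll S\log\log Q$, as required. ∎

## 5. Polynomials with a zero of high order

We use Siegel's lemma in the form of Bombieri and Vaaler [8, Theorem 1]: an integer $D\times N$ matrix $B$ of rank $D<N$ has a nonzero integer kernel vector $z$ with
$$\|z\|_\infty^{2(N-D)}\le\det(BB^{\mathsf T}).$$
The idea is that prescribing suitable additional cyclotomic factors makes this determinant much smaller.

**Proposition 8.** There is an absolute constant $K_0$ with the following property. Let $m,N$ be positive integers such that $K=N/m\ge K_0$ and $m\ge K/\log K$. Then some nonzero $F\in\mathbb Z[x]$ has $\deg F<N$, $\operatorname{ord}F\ge m$, and
$$\log H(F)\ll\frac{m^2}{N}\cdot\frac{\log K}{\log\log K}.$$

*Proof.* Put $\ell=\log\log K$ and $Q=\lfloor K/(\log K)^2\rfloor$. Note that $Q\le m/\log K$.

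**Step 1: a function of small energy.** Let $\psi(x)=1+\log\log_2x$ for $x\ge2$, and set
$$u_q=\frac{\psi(\operatorname{lp}(q))}{\psi(Q)}.$$
Then $\psi(Q)\asymp\ell$, $u_1=1$, and $1/\log K\le u_q\le1$. The series $\sum_p\psi(p)^2/(p\log p)$ converges, so (4) gives
$$\sum_q\frac{u_q^2}{\varphi(q)}\ll\frac{\log K}{\ell^2}.\tag{7}$$

An edge $(a,ap^k)$ contributes to $\mathcal E(u,u)$ only if $p<\operatorname{lp}(a)$. In that case $\varphi(ap^k)=\varphi(a)\varphi(p^k)$. Summing over $k$ gives
$$\mathcal E(u,u)\ll\frac1{\ell^2}\sum_{a\le Q}\frac1{\varphi(a)}\sum_{p<\operatorname{lp}(a)}\frac{\log p}p\Big(\log\frac{\log\operatorname{lp}(a)}{\log p}\Big)^2.$$
Group the primes according to $e^{-i-1}<\log p/\log\operatorname{lp}(a)\le e^{-i}$ for $i\ge0$, and use $\sum_{p\le z}(\log p)/p\ll\log z$. The inner sum is then
$$\ll\sum_{i\ge0}(i+1)^2e^{-i}\log\operatorname{lp}(a)\ll\log\operatorname{lp}(a).$$
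By (5), $\mathcal E(u,u)\ll(\log K)/\ell$.

**Step 2: rounding.** Let $m_q=\lceil mu_q/\varphi(q)\rceil$, and define $\Psi,y,X$ as in Lemma 6. Then $m_1=m$, and $y_q=mu_q+\varepsilon_q$ with $0\le\varepsilon_q\le Q\le mu_q$. By (4),
$$\mathcal E(\varepsilon,\varepsilon)\le Q^2\sum_q\frac{\log q}{\varphi(q)}\ll Q^2(\log Q)^2\le m^2.$$
Consequently
$$mu_q\le y_q\le2mu_q,\qquad \mathcal E(y,y)\ll\frac{m^2\log K}{\ell},\qquad D:=\deg\Psi=\sum_qy_q\le2mQ\le\frac N2.\tag{8}$$

**Step 3: the determinant.** Let $B$ be the $D\times N$ integer matrix whose $i$-th column, for $0\le i<N$, lists the coefficients of $x^i\bmod\Psi$. It has rank $D$. Its kernel consists of the multiples of $\Psi$ of degree less than $N$. Let $F$ be the multiple given by Siegel's lemma.

Define a matrix $J$ with rows indexed by pairs $(\zeta,j)$, where $\Psi(\zeta)=0$ and $0\le j<m_\zeta$. Its entry in column $i$ is $\binom ij\zeta^{i-j}$. Then $J=VB$, where $V$ consists of the first $D$ columns of $J$. The confluent Vandermonde formula gives
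$$|\det V|^2=\prod_\zeta\prod_{\xi\ne\zeta}|\zeta-\xi|^{m_\zeta m_\xi}=\exp\sum_qm_qX_q.$$

Row $(\zeta,j)$ of $J$ has Euclidean norm at most $\sum_{i<N}\binom ij=\binom N{j+1}$. Also, since $j\log(k/j)\le k-j$,
$$2\sum_{j=1}^k\log\binom Nj\le2\sum_{j=1}^kj\log\frac{eN}j\le k(k+1)\log\frac{e^2N}k.$$
We have $\det(BB^{\mathsf T})=\det(JJ^*)/|\det V|^2$ and $2(N-D)\ge N$. So Hadamard's inequality yields
$$N\log H(F)\le\sum_q\Big(\varphi(q)m_q(m_q+1)\log\frac{e^2N}{m_q}-m_qX_q\Big).$$
Apply Lemma 6, identity (3), and $qm_q\ge y_q$:
$$N\log H(F)\le\mathcal E(y,y)+\sum_q\frac{y_q^2}{\varphi(q)}\Big(\log\frac{e^3N}{Qy_q}+s(q)\Big)+\sum_qy_q\log\frac{e^2N}{m_q}.\tag{9}$$

**Step 4: the three terms of (9).** The first is $\ll m^2(\log K)/\ell$ by (8).

In the second, $N/(Qy_q)\le2(\log K)^3$. Splitting the prime factors of $q$ at $\log K$ shows that $s(q)\ll\ell$. So the bracket is at most $O(\ell)$. By (7) and (8), the second term is at most $O(m^2(\log K)/\ell)$.

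In the third, $N/m_q\le KQ\log K\le K^2$. So this term is $\ll D\log K\ll m^2$.

Dividing (9) by $N$ proves the proposition. ∎

**Proof of Theorem 3.** For the upper bound, apply Proposition 7 with $N=n$, $h\le2w$ and $Q=\lceil\sqrt{nL/w}\,\rceil$. Here $\log Q\asymp L$ and $\log\log Q\asymp\log L$.

For the lower bound, fix a small constant $c>0$ and take
$$N=n,\qquad m=\Big\lfloor c\sqrt{n\log(W+1)(\log L)/L}\Big\rfloor,\qquad K=n/m.$$
We have $1\le w/\log(W+1)\ll L$. Indeed, this ratio is at most $2$ if $W\ge n$, and $w\asymp L\asymp\log n$ if $W<n$. Hence $L/3\le\log K\le L$ once $C_0$ is large in terms of $c$.

For such $C_0$ we also have $m/K=m^2/n\gg c^2(\log L)/L$, and so $m/K\ge1/\log K$. Proposition 8 applies and gives $\log H(F)\ll c^2\log(W+1)$. For $c$ small enough, $H(F)<W+1$. Thus $F\in\mathcal P(n,W)$ and $\mu(n,W)\ge m$. ∎

## 6. Proof of Theorem 1

Part (c) follows from Lemma 4(iii), Lemma 5 and Theorem 3. Changing $n$ and $W$ by bounded factors changes $w$ and $L$ only by bounded amounts.

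### 6.1 The upper bound

For $P=a\prod_i(x-z_i)$, let $\mathcal M(P)=|a|\prod_i\max(1,|z_i|)$ be its Mahler measure. It is multiplicative and at most $\|P\|_1$.

The next result is a separation bound of Mignotte–Waldschmidt type [5]. Proposition 8 supplies a better auxiliary polynomial, which produces the new factor $\log\log K$.

**Proposition 9.** Let $P\in\mathbb Z[x]$ be nonzero of degree at most $n$, with a root $\beta\in(0,1)$. For every integer $K\ge K_0$,
$$\log\frac1{1-\beta}\ll\frac{n\log K}{K\log\log K}+K\log\big(en\,\mathcal M(P)\big).$$

*Proof.* Let $G\in\mathbb Z[x]$ be the primitive minimal polynomial of $\beta$, and let $d$ be its degree. Then $d\le n$ and $\mathcal M(G)\le\mathcal M(P)$. If $d<2K$, the claim follows from
$$1\le|G(1)|\le(1-\beta)2^{d-1}\mathcal M(G).$$

Suppose $d\ge2K$. Take a large even integer $m=2k$, put $N=mK$, and let $F$ be given by Proposition 8. Let $\nu\ge0$ be the multiplicity of $\beta$ in $F$. Since $G^\nu$ divides $F$, we have $\nu\le N/d\le k$.

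The integer polynomial $F_1=F^{[\nu]}$ therefore satisfies $F_1(\beta)\ne0$ and $\operatorname{ord}F_1\ge k$. Since $(eN/t)^t$ increases on $(0,N]$,
$$\|F_1\|_1\le NH(F)\binom N\nu\le NH(F)(ed)^{N/d}.$$
Write $F_1=(1-x)^kR$. Expanding $(1-x)^{-k}$ up to degree $N-k$ gives
$$\|R\|_1\le\binom Nk\|F_1\|_1\le(2eK)^k\|F_1\|_1.$$
Hence $|F_1(\beta)|\le(2eK(1-\beta))^k\|F_1\|_1$.

At every other root $z$ of $G$, use $|F_1(z)|\le\|F_1\|_1\max(1,|z|)^N$. The resultant of $G$ and $F_1$ is a nonzero integer, so
$$1\le\mathcal M(G)^N\,\|F_1\|_1^d\,\big(2eK(1-\beta)\big)^k.$$
Take logarithms and divide by $k$:
$$\log\frac1{2eK(1-\beta)}\le2K\log\big(ed\,\mathcal M(G)\big)+\frac{d\log N}{k}+O\Big(\frac{d\log K}{K\log\log K}\Big).$$
Letting $m\to\infty$ finishes the proof. ∎

Apply Proposition 9 to the polynomials $\Delta$ of Lemma 4. They satisfy $\log(en\,\mathcal M(\Delta))\ll w$. Choose
$$K=\Big\lceil\sqrt{nL/(w\log L)}\,\Big\rceil.$$
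Then $\log K\asymp L$, and both terms are $\ll\sqrt{nwL/\log L}$. This proves (a).

### 6.2 The lower bound

Algebraic numbers close to $1$ were constructed earlier by Amoroso and by Dubickas [13]. Here we show that any upper bound on $\mu$ forces a root close to $1$.

Write $T=T(n,W,1)$, $k=\lfloor n/2\rfloor-1$ and $I=[1-\frac1{2T},1)$. By Lemma 5, no polynomial in $\mathcal P(k,2W)$ vanishes on $I$. So evaluation at $x\in I$ totally orders $\mathcal P(k,W)\cup\{0\}$, and this order does not depend on $x$. Let $P_*$ be its least positive element.

For $x\in I$, the $(W+1)^{k+1}$ polynomials of degree at most $k$ with coefficients in $\{0,\dots,W\}$ take values in $[0,(k+1)W]$. Any two of these values differ by at least $P_*(x)$. Therefore
$$0<P_*(x)\le\frac{(k+1)W}{(W+1)^{k+1}-1}\le(k+1)(W+1)^{-k}\qquad(x\in I).$$

Markov's inequality says that $\sup|P'|\le(2k^2/\delta)\sup|P|$ on an interval of length $\delta$, whenever $\deg P\le k$. Apply it $j=\operatorname{ord}P_*$ times. Since $P_*^{(j)}(1)$ is a nonzero integer,
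$$1\le(n^2T)^j(k+1)(W+1)^{-k}.$$
As $j\le\mu(n,W)$ and $n$ is large, this gives
$$\log(n^2T)\gg\frac{n\log(W+1)}{\mu(n,W)}.\tag{10}$$

By the upper bound in (1), the right side is $\gg\sqrt{n\log(W+1)}$. In particular, the factor $n^2$ on the left can be dropped. Inserting the upper bound of Theorem 3 into (10) gives the other term in (b). ∎

## 7. Proof of Theorem 2

### 7.1 The upper bound for all games

Let $A\not\equiv0$ be an advantage with a zero $\beta\in(0,1)$. By Lemma 4(i), it suffices to bound $1/(1-\beta)$. Put
$$\chi(\alpha)=\det(I-\alpha\Pi),\qquad f=\chi A.$$
By Cramer's rule, $f$ is a polynomial of degree at most $n$. By (2), $f(My)\in\mathbb Z[y]$.

**Step 1: arithmetic.** Let $j=\operatorname{ord}f$. We claim that $j\ge1$. If $1$ is a multiple eigenvalue of $\Pi$, then $\chi=O((1-\alpha)^2)$, while $A=O((1-\alpha)^{-1})$. If $1$ is simple, then $(1-\alpha)v^\pi$ tends to a constant vector. So $(1-\alpha)A\to0$, while $\chi=O(1-\alpha)$. In both cases $f(1)=0$.

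Now $f(My)=(1-My)^jg(y)$, where $g\in\mathbb Z[y]$ has degree at most $n-j$ and $g(1/M)\ne0$. Thus $|g(1/M)|\ge M^{j-n}$. Writing $f=(1-\alpha)^j(\beta-\alpha)R$, we obtain
$$\frac1{1-\beta}\le M^{n-j}|R(1)|,\qquad \deg R\le n-j-1.\tag{11}$$

**Step 2: a Poisson average.** Put
$$t=\min(M,n),\qquad \varrho=1-\frac1{2n},\qquad x=\frac{2t-1}{2t+1}\le\varrho.$$
We may assume $\beta\ge\varrho$, since otherwise $1/(1-\beta)<2n$. Let $\omega$ be the Poisson measure of the point $\varrho x$ on the circle $|\alpha|=\varrho$.

The polynomial $\chi$ has no zero in the open unit disc. Hence
$$\int\log|\chi|\,d\omega=\log\chi(\varrho x)=-\sum_{i\ge1}\frac{(\varrho x)^i\operatorname{tr}\Pi^i}{i}\le0.$$
By (2), $|A|\le4nW$ on the circle. So $\int\log|f|\,d\omega\le\log(4nW)$.

Let $U(z)=\exp\int\log|\alpha-z|\,d\omega(\alpha)$. The Poisson formula gives $U(z)=|z-\varrho x|$ for $|z|\ge\varrho$, and $U(z)=|\varrho-xz|$ for $|z|\le\varrho$. We claim that
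$$|1-z|\le\frac{2}{\varrho(1+x)}\,U(z)\qquad(z\in\mathbb C).\tag{12}$$
By the maximum principle inside and outside the circle, it suffices to check $|z|=\varrho$. There $|1-z|^2/U(z)^2$ is a fractional linear function of $\operatorname{Re}z$, so its maximum is at $z=\pm\varrho$. At these two points, $|1-z|/U(z)$ equals $\frac{1-\varrho}{\varrho(1-x)}\le\frac1\varrho$ and $\frac{1+\varrho}{\varrho(1+x)}$. This proves (12).

**Step 3: conclusion.** Apply (12) to each root of $R$. Using $U(1),U(\beta)\ge\varrho(1-x)$ and $\varrho^{-n}\le2$, we get
$$|R(1)|\le\Big(\frac2{\varrho(1+x)}\Big)^{n-j-1}\frac{4nW}{U(1)^jU(\beta)}\le8nW\,t^{j+1}\Big(1+\frac1{2t}\Big)^n.$$
Since $t\le M$ and $j\ge1$, (11) gives
$$\frac1{1-\beta}\le8nt^2\,WM^{n-1}\Big(1+\frac1{2t}\Big)^n.$$
If $t=M$, this is at most $12n^3W(M+\frac12)^{n-1}$. If $t=n$, it is at most $8\sqrt e\,n^3WM^{n-1}$, and $8\sqrt e<14$.

### 7.2 The lower bound for all games

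Take states $0,\dots,n-1$, all controlled by Max. State $n-1$ is absorbing with reward $W$. Every other state $i$ has an action with reward $-W$, which leads to $i+1$ with probability $1/M$ and otherwise to $0$. State $0$ also has a loop with reward $W-1$.

Under the policy that avoids this loop, let $\tau_i$ be the hitting time of $i$ from $0$, and put $G_i=\mathbb E\,\alpha^{\tau_i}$. Conditioning on the step after $\tau_i$ gives
$$G_{i+1}^{-1}-1=M\big((\alpha G_i)^{-1}-1\big),\qquad G_0=1.$$
Hence $G_{n-1}^{-1}-1\ge M^{n-1}(1-\alpha)$.

The value of this policy at $0$, multiplied by $1-\alpha$, is $-W+2WG_{n-1}$. This is at most $W-1$ when $1-\alpha=1/((2W-1)M^{n-1})$. So the loop is optimal at that discount factor. It is not Blackwell optimal, because the other policy has mean payoff $W$. This completes (a); when $W=M=1$ the lower bound is trivial.

### 7.3 The sharp base for deterministic games

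We use the classical discrete Chebyshev polynomials, in generating function form. For $0\le k\le N$ put
$$R_k=\sum_{i=0}^{N-k}\binom{i+k}k\binom{N-i}kx^i,\qquad E_k=(1-x)^kR_k,\qquad \lambda_{N,k}^2=\binom{N+k+1}{2k+1}\Big/\binom{2k}k.$$
Vandermonde's convolution gives $R_k(1)=\binom{N+k+1}{2k+1}$.

As a polynomial in $i$, the product $\binom{i+k}k\binom{N-i}k$ has degree $2k$ and leading coefficient $(-1)^k/k!^2$. It vanishes at the integers in $[-k,-1]$ and in $[N-k+1,N]$. For $0\le i\le N-k$, the coefficient inner product $\langle x^i(1-x)^k,E_k\rangle$ is therefore $(-1)^k$ times a $2k$-th difference of this polynomial. So it equals $\binom{2k}k$.

By linearity, $\langle(1-x)^kR,E_k\rangle=\binom{2k}kR(1)$ for every real polynomial $R$ of degree at most $N-k$. Taking $R=R_k$, and then applying Cauchy–Schwarz to a general $R$, gives
$$R_k(1)=\lambda_{N,k}\|E_k\|_2,\qquad |R(1)|\le\lambda_{N,k}\|(1-x)^kR\|_2.\tag{13}$$

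To estimate $\lambda_N:=\max_{1\le k\le N}\lambda_{N,k}$, note that
$$\sum_{N\ge0}z^N\sum_{k=0}^N\binom{N+k+1}{2k+1}4^{-k}=\frac1{(1-z)^2-z/4}=\frac1{(1-\theta^2z)(1-\theta^{-2}z)}.$$
So the inner sum is $\asymp\theta^{2N}$, and its $k=0$ term is only $N+1$. Since $4^k/(2k+1)\le\binom{2k}k\le4^k$,
$$\theta^N/\sqrt N\ll\lambda_N\ll\sqrt N\,\theta^N.\tag{14}$$

**Upper bound.** Let $\Delta\in\mathcal P(n,8W)$ have a root $\beta\in(0,1)$. Write $\Delta=(1-x)^{k-1}(\beta-x)R$ with $k-1=\operatorname{ord}\Delta$. Then $(\beta-1)R(1)$ is a nonzero integer.

On the unit circle, $|1-z|\le2|\beta-z|$. So Parseval's identity gives $\|(1-x)^kR\|_2\le2\|\Delta\|_2$. By (13) and (14) with $N=n$,
$$\frac1{1-\beta}\le|R(1)|\le16W\sqrt{n+1}\,\lambda_n\ll nW\theta^n.$$
Lemma 4 now gives the upper bound in (b).

**Lower bound.** Let $N=n-2$ and $W\ge4^n$, and choose $k\ge1$ with $\lambda_{N,k}=\lambda_N$. Since $\|E_k\|_2^2=\binom{2k}kR_k(1)\le2^{4N+1}$, the integer $b=\lfloor W/(2\|E_k\|_2)\rfloor$ is at least $W/(4\|E_k\|_2)$. The polynomial
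$$P=(1-x)^{k-1}-bE_k=(1-x)^{k-1}\big(1-b(1-x)R_k(x)\big)$$
has degree at most $n-2$ and height at most $2^N+W/2\le W$.

Put $Y=bR_k(1)$. By (13), $Y\ge W\lambda_N/4$. Since $\lambda_N\ge\lambda_{N,1}\ge1/\sqrt2$, we also have $Y\ge4N$.

The coefficients of $R_k$ are nonnegative. So at $x=1-2/Y$ we have $R_k(x)\ge x^NR_k(1)\ge R_k(1)/2$. The factor $1-b(1-x)R_k(x)$ is thus nonpositive at this point, and it equals $1$ at $x=1$. Hence $P$ has a root in $[1-2/Y,1)$. By Lemma 5 and (14),
$$T(n,W,1)\ge Y/2\gg W\theta^n/\sqrt n.\qquad∎$$

## 8. Remaining gaps

For $W\ge n$, Theorem 1 leaves a factor $\sqrt{\log L}$. By (10), this gap would close for both $\log T$ and $\bar d$ if the lower bound in Theorem 3 were shown to be sharp. For bounded $W$ the gap is larger: $\log T$ lies between constant multiples of $\sqrt n$ and $\sqrt n\log n/\sqrt{\log\log n}$. For fixed $M\ge2$, the optimal exponential base lies in $[M,M+\frac12]$ and is not determined here.
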